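\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\bm{E}}
\newcommand{\Prob}{\bm{P}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{\textbf{A Short Proof of Consistency for the\\ Adaptive Randomly Reinforced Urn}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an adaptive randomly reinforced urn (ARRU), a sampled color is reinforced only if its proportion has not passed a random threshold computed from past observations. Aletti, Ghiglietti and Vidyashankar proved that the urn proportion is weakly consistent when the mean reinforcements differ and the thresholds converge in probability, provided the thresholds avoid $0$ and $1$ up to exponentially small probabilities. We give a short proof of this theorem under a weaker hypothesis. First, we show that, for arbitrary thresholds, the log-odds of the urn equal an explicit drift plus a convergent sequence. Second, we deduce a pathwise inequality from which both weak and strong consistency follow in a few lines. No harmonic moments or auxiliary urns are needed. Third, for equal means, we recover the limit distribution of the proportion of sampled balls from one application of the martingale central limit theorem.
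\end{abstract}

\noindent
{\bf Keywords}: randomly reinforced urn, adaptive thresholds, log-odds, weak and strong consistency, stable convergence.

\noindent
{\bf MSC Subject Classification}: 60F05, 60F15, 60G42.

\section{Introduction}\label{sec:intro}

Urns with random reinforcement serve as allocation rules in clinical trials: the sampled color selects a treatment, and the response determines how many balls are added (see~\cite{HR}). This paper gives a short proof that the composition of an adaptive randomly reinforced urn (ARRU) approaches its target. We first recall how the model arose.

In a randomly reinforced urn (RRU), each sampled ball goes back into the urn with a random number of balls of its own color. This number has mean $m_1$ for red and $m_2$ for white. By results of Muliere \textit{et al.} (see~\cite{MPS}) and Aletti \textit{et al.} (see~\cite{AMS}), the proportion $Z_n$ of red balls tends almost surely to $1$ if $m_1>m_2$, to $0$ if $m_1<m_2$, and to a random point of $(0,1)$ if $m_1=m_2$.

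To reach a prescribed limit inside $(0,1)$, Aletti \textit{et al.} (see~\cite{AGP}) suspended red reinforcement above a level $\rho_1$ and white reinforcement below a level $\rho_2$. Ghiglietti \textit{et al.} (see~\cite{GVR}) obtained the ARRU by replacing these levels with sequential estimates $\hat\rho_{1,n}$ and $\hat\rho_{2,n}$. They proved strong consistency when $m_1\neq m_2$ and the estimates converge almost surely.

The main theorem of Aletti, Ghiglietti and Vidyashankar (see~\cite[Theorem 2.1]{AGV}) treats estimates that converge only in probability, and which may therefore be far from their limits infinitely often. Their proof, the only one known to us, starts from exponential estimates and harmonic moments for the number of balls, building on~\cite{GVR}. It then establishes three $L_1$ bounds for increments of $|Z_n-\rho_1|$, the last through a coupling with two auxiliary urns and the limit theorem for the RRU. It ends with an induction along geometrically spaced times.

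Here we work with the log-odds of the urn. Their fluctuations converge whatever the thresholds do (Lemma~\ref{lem:log}). Summing their drift since the last visit below a given level yields an inequality in which the thresholds enter the drift only through the \emph{number} of times they exceed that level (Lemma~\ref{lem:path}). Convergence in probability makes this number $o(n)$, and that suffices because the urn grows linearly (Lemma~\ref{lem:growth}). The complete proof consists of Sections~\ref{sec:prelim} and~\ref{sec:weak}. It uses no earlier result on urns, and only two facts on martingales: the $L_2$ convergence theorem and the strong law for bounded differences. The same lemmas also shorten the proofs of the strong consistency and central limit theorems of~\cite{AGV}, which we include.

Several ingredients have precedents. For urns without thresholds, the compensator in Lemma~\ref{lem:log} was used by Zhang \textit{et al.} (see~\cite[Lemmas 4.1 and 4.2]{ZHCC}, and also~\cite{Zhang}). Last-visit arguments are standard for designs with a discontinuous allocation rule (see, for instance,~\cite{HZH}). Berti \textit{et al.} (see~\cite{BCPR16}) studied barriers that do not vary in time, with the same reinforcement for both colors. Lemma~\ref{lem:growth} and the crossing argument in Section~\ref{sec:strong} parallel steps of theirs. For the RRU, the central limit theorem below goes back to Berti \textit{et al.} (see~\cite{BCPR11}). Our contribution is the inequality of Lemma~\ref{lem:path} and its use for thresholds that converge only in probability.

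Section~\ref{sec:model} defines the model and states the theorems, and Section~\ref{sec:prelim} proves the two basic lemmas. Weak consistency, strong consistency and the limit distribution are proved in Sections~\ref{sec:weak}, \ref{sec:strong} and~\ref{sec:clt}, respectively.

\section{Model, notation and main results}\label{sec:model}

Let $Y_{1,n}$ and $Y_{2,n}$ be the numbers of red and white balls at time $n$, starting from real constants $y_{1,0},y_{2,0}>0$. Put $Y_n=Y_{1,n}+Y_{2,n}$, $y_0=Y_0$ and $Z_n=Y_{1,n}/Y_n$. The available information, including any auxiliary randomization, is a filtration $\{\F_n;n\geq0\}$. The thresholds are $\F_n$-measurable random variables with $0\leq\hat\rho_{2,n}\leq\hat\rho_{1,n}\leq1$. Set
\[
W_{1,n}=\ind_{\{Z_n\leq\hat\rho_{1,n}\}},\qquad W_{2,n}=\ind_{\{Z_n\geq\hat\rho_{2,n}\}},
\]
so that $W_{1,n}+W_{2,n}\geq1$. The urn evolves by
\begin{equation}\label{eq:model}
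\left\{
\begin{array}{l}
Y_{1,n+1}=Y_{1,n}+X_{n+1}D_{1,n+1}W_{1,n},\\[4pt]
Y_{2,n+1}=Y_{2,n}+(1-X_{n+1})D_{2,n+1}W_{2,n}.
\end{array}
\right.
\end{equation}
Given $\F_n$, the draw $X_{n+1}$ is Bernoulli with parameter $Z_n$ and is independent of $(D_{1,n+1},D_{2,n+1})$. The reinforcement $D_{j,n+1}$ is independent of $\F_n$, takes values in a fixed bounded interval $[0,b]$, and has mean $m_j>0$ and variance $\sigma_j^2$. Both $X_n$ and the observed reinforcement $D_n:=X_nD_{1,n}+(1-X_n)D_{2,n}$ are $\F_n$-measurable.

This includes the model of~\cite{AGV}, where the reinforcements are also bounded away from zero. The RRU is the case $\hat\rho_{1,n}\equiv1$, $\hat\rho_{2,n}\equiv0$.

\subsection{Weak consistency}

The hypothesis used in~\cite{AGV} is that, for some constants $0<\rho_{\min}\leq\rho_{\max}<1$ and $c_\rho>0$, and all large $n$,
\[
\Prob\left(\rho_{\min}\leq\hat\rho_{2,n}\leq\hat\rho_{1,n}\leq\rho_{\max}\right)\ \geq\ 1-e^{-c_\rho n}.
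\]
By the Borel--Cantelli lemma, it implies
\begin{equation}\label{ass:range}
\liminf_n\hat\rho_{2,n}>0\quad\text{and}\quad\limsup_n\hat\rho_{1,n}<1\qquad\text{a.s.}
\end{equation}
Hence the following statement contains~\cite[Theorem 2.1]{AGV}.

\begin{thm}\label{thm:weak}
Let $m_1\neq m_2$ and assume~\eqref{ass:range}. If $\hat\rho_{1,n}\stackrel{p}{\rightarrow}\rho_1$ and $\hat\rho_{2,n}\stackrel{p}{\rightarrow}\rho_2$ for constants $0<\rho_2\leq\rho_1<1$, then
\[
Z_n\ \stackrel{p}{\rightarrow}\
\begin{cases}
\rho_1&\text{if }m_1>m_2,\\
\rho_2&\text{if }m_1<m_2.
\end{cases}
\]
\end{thm}

The proof is in Section~\ref{sec:weak}.

\subsection{Strong consistency}

When the thresholds converge almost surely, the means may be equal and the limits may be $0$ or $1$. The next result is~\cite[Theorem 2.3]{AGV}.

\begin{thm}\label{thm:strong}
Assume that, for constants $0\leq\rho_2\leq\rho_1\leq1$,
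\begin{equation}\label{ass:as}
\hat\rho_{1,n}\stackrel{a.s.}{\rightarrow}\rho_1,\qquad\hat\rho_{2,n}\stackrel{a.s.}{\rightarrow}\rho_2.
\end{equation}
Then $Z_n$ converges a.s. to a random variable $Z_\infty\in[\rho_2,\rho_1]$. Moreover, $Z_\infty=\rho_1$ if $m_1>m_2$, and $Z_\infty=\rho_2$ if $m_1<m_2$.
\end{thm}

The proof is in Section~\ref{sec:strong}.

\subsection{Limit distribution of the sampled balls}

Let $m_1=m_2=m$, and let $N_{1n}=\sum_{k=1}^nX_k$ count the red draws. Fix $C>0$ and $0<\alpha<1/2$, and define
\[
A_n:=\left(\rho_2+CY_n^{-\alpha},\ \rho_1-CY_n^{-\alpha}\right),\qquad H:=\{\rho_2<Z_\infty<\rho_1\},
\]
\[
\Sigma:=\left(1+\frac{2\bar\Sigma}{m^2}\right)Z_\infty(1-Z_\infty),\qquad\bar\Sigma:=(1-Z_\infty)\sigma_1^2+Z_\infty\sigma_2^2.
\]
Write $\Phi$ for the standard normal distribution function. The last result combines Theorems 2.6 and 2.7 of~\cite{AGV}.

\begin{thm}\label{thm:clt}
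Let $m_1=m_2=m$ and assume~\eqref{ass:as} with $\rho_1>\rho_2$. Then:
\begin{itemize}
\item[(a)] $\ind_{\{Z_n\in A_n\}}\rightarrow\ind_H$ a.s.
\item[(b)] On the sets $\{Z_n\in A_n\}$, the sequence $T_n:=\sqrt n\,(N_{1n}/n-Z_\infty)$ converges stably to $\mathcal N(0,\Sigma)$. That is, for every event $G$ and every real $t$,
\[
\Prob\left(\{T_n\leq t\}\cap\{Z_n\in A_n\}\cap G\right)\ \rightarrow\ \E\left[\Phi\big(t/\sqrt\Sigma\big)\ind_{H\cap G}\right].
\]
\item[(c)] For the RRU, $\Prob(H)=1$, so $T_n\stackrel{d}{\rightarrow}\mathcal N(0,\Sigma)$ stably on the whole space.
\end{itemize}
\end{thm}

The proof is in Section~\ref{sec:clt}.

\begin{rem}
The other statements of~\cite{AGV}, such as the harmonic moment bounds, the $L_1$ bounds and the absence of atoms of $Z_\infty$ in $(\rho_2,\rho_1)$, are neither assumed nor reproved here.
\end{rem}

\section{Preliminary results}\label{sec:prelim}

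The two lemmas of this section hold for arbitrary thresholds. Let $\lambda(z):=\log(z/(1-z))$, and define the log-odds $L_n$, the drift $g_n$ and the remainder $R_n$ by
\begin{equation}\label{eq:decomp}
\begin{gathered}
L_n:=\lambda(Z_n)=\log Y_{1,n}-\log Y_{2,n},\qquad g_n:=m_1W_{1,n}-m_2W_{2,n},\\
L_n=\sum_{k=0}^{n-1}\frac{g_k}{Y_k}+R_n.
\end{gathered}
\end{equation}
The first lemma shows that only the drift matters at large times.

\begin{lem}\label{lem:log}
Almost surely, $R_n$ has a finite limit and $L_{n+1}-L_n\rightarrow0$. Equivalently,
\[
\delta_N:=\sup_{n\geq k\geq N}|R_n-R_k|+\sup_{k\geq N}|L_{k+1}-L_k|\ \stackrel{a.s.}{\rightarrow}\ 0 .
\]
\end{lem}

\begin{proof}
Let $q_{j,k}:=(Y_{j,k+1}-Y_{j,k})/Y_{j,k}\geq0$. Color $j$ is drawn with conditional probability $Y_{j,k}/Y_k$, so $\E[q_{j,k}|\F_k]=m_jW_{j,k}/Y_k$. Hence $R_{k+1}-R_k=r_{1,k}-r_{2,k}$, where
\begin{equation}\label{eq:r}
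r_{j,k}:=\big(q_{j,k}-\E[q_{j,k}|\F_k]\big)+\big(\log(1+q_{j,k})-q_{j,k}\big).
\end{equation}
We have $Y_{j,k+1}-Y_{j,k}\leq b$, and therefore $Y_{j,k+1}\leq(1+b/y_{j,0})Y_{j,k}$. Comparison with an integral gives, for every $\beta>1$,
\begin{equation}\label{eq:sum}
\sum_{k\geq0}\frac{(Y_{j,k+1}-Y_{j,k})^2}{Y_{j,k}^{\beta}}\ \leq\ b\left(1+\frac{b}{y_{j,0}}\right)^{\beta}\int_{y_{j,0}}^\infty\frac{dy}{y^\beta}\ <\ \infty.
\end{equation}
For $\beta=2$, this bounds $\sum_kq_{j,k}^2$ by a deterministic constant. So the first terms in~\eqref{eq:r} are the increments of an $L_2$-bounded martingale. The second terms are at most $q_{j,k}^2/2$ in absolute value, and are summable. Thus $\sum_kr_{j,k}$ converges a.s. Finally, $|L_{k+1}-L_k|\leq q_{1,k}+q_{2,k}\rightarrow0$.
\end{proof}

Next, we single out the threshold above which the drift is negative. Put
\[
(\hat\rho_n,\kappa):=
\begin{cases}
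(\hat\rho_{1,n},\ m_2)&\text{if }m_1\geq m_2,\\
(\hat\rho_{2,n},\ m_2-m_1)&\text{if }m_1<m_2.
\end{cases}
\]
In both cases $0<\kappa\leq b$, and $Z_k>\hat\rho_k$ implies $g_k\leq-\kappa$. Since $g_k\leq b$ always, we have for every $x$
\begin{equation}\label{eq:drift}
Z_k>x\quad\Longrightarrow\quad g_k\leq-\kappa+2b\,\ind_{\{\hat\rho_k>x\}}.
\end{equation}
Summing this bound gives the inequality behind both consistency theorems.

\begin{lem}\label{lem:path}
On every trajectory, for all $x\in(0,1)$ and all integers $0\leq N\leq n$,
\begin{equation}\label{eq:path}
L_n\ \leq\ \max\left\{\lambda(x),\ L_N-\sum_{k=N}^{n-1}\frac{\kappa}{y_0+bk}\right\}+\frac{2b}{Y_N}\sum_{k=N}^{n-1}\ind_{\{\hat\rho_k>x\}}+\delta_N.
\end{equation}
\end{lem}

\begin{proof}
Let $s$ be the least integer in $[N,n]$ such that $Z_k>x$ for all $s\leq k<n$; the value $s=n$ always qualifies. By~\eqref{eq:decomp}, \eqref{eq:drift} and the bounds $Y_N\leq Y_k\leq y_0+bk$ for $k\geq N$,
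\[
L_n\ \leq\ L_s-\sum_{k=s}^{n-1}\frac{\kappa}{y_0+bk}+\frac{2b}{Y_N}\sum_{k=N}^{n-1}\ind_{\{\hat\rho_k>x\}}+|R_n-R_s|.
\]
If $s=N$, this gives~\eqref{eq:path}. If $s>N$, then $Z_{s-1}\leq x$, so $L_s\leq\lambda(x)+|L_s-L_{s-1}|$, and~\eqref{eq:path} follows again.
\end{proof}

Lower bounds will come from \emph{exchanging the colors}. This produces another ARRU, with proportion $1-Z_n$, means $(m_2,m_1)$, upper threshold $1-\hat\rho_{2,n}$ and lower threshold $1-\hat\rho_{1,n}$. The hypotheses of all three theorems are preserved. From now on, $\rho$ denotes the limit of $\hat\rho_n$, namely $\rho_1$ if $m_1\geq m_2$ and $\rho_2$ otherwise. When $m_1\neq m_2$, exchanging the colors turns $\rho$ into $1-\rho$.

\section{Proof of weak consistency}\label{sec:weak}

We shall apply Lemma~\ref{lem:path} with $N$ a small fixed fraction of $n$. For this we need to know that $L_N$ is bounded and that $Y_N$ is of order $N$.

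\subsection{Linear growth of $Y_n$}

\begin{lem}\label{lem:growth}
Under~\eqref{ass:range}, $\sup_n|L_n|<\infty$ and $\liminf_nY_n/n>0$ a.s.
\end{lem}

\begin{proof}
On almost every trajectory there are $x\in(0,1)$ and $N$ such that $\hat\rho_k\leq\hat\rho_{1,k}\leq x$ for all $k\geq N$. Then~\eqref{eq:path} gives $L_n\leq\max\{\lambda(x),L_N\}+\delta_N$ for all $n\geq N$. Exchanging the colors bounds $L_n$ from below.

It follows that $c:=\inf_k\min\{Z_k,1-Z_k\}>0$ a.s. Since $W_{1,k}+W_{2,k}\geq1$,
\[
\E[Y_{k+1}-Y_k|\F_k]=m_1Z_kW_{1,k}+m_2(1-Z_k)W_{2,k}\ \geq\ c\min\{m_1,m_2\}.
\]
The strong law for bounded martingale differences now gives $\liminf_nY_n/n\geq c\min\{m_1,m_2\}$ a.s.
\end{proof}

\subsection{Convergence in probability}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By exchanging the colors, it suffices to show that $\Prob(Z_n>x')\rightarrow0$ for every $x'\in(\rho,1)$. Fix $x\in(\rho,x')$ and an integer $K\geq2$. Take $N=\lfloor n/K\rfloor$ in~\eqref{eq:path}, and let $n\rightarrow\infty$.

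The sum inside the maximum tends to $(\kappa/b)\log K$, and $\delta_N\rightarrow0$ a.s. The middle term is at most
\[
\frac{2bn}{Y_N}\cdot\frac1n\sum_{k=0}^{n-1}\ind_{\{\hat\rho_k>x\}}.
\]
The first factor is a.s. bounded in $n$ by Lemma~\ref{lem:growth}. The second tends to zero in $L_1$, because $\Prob(\hat\rho_k>x)\rightarrow0$. Therefore
\[
L_n\ \leq\ \max\left\{\lambda(x),\ \sup_kL_k-\frac{\kappa}{b}\log K\right\}+\varepsilon_n,\qquad\text{where }\varepsilon_n\stackrel{p}{\rightarrow}0.
\]
As $\lambda(x')>\lambda(x)$, we obtain
\[
\limsup_n\Prob(Z_n>x')\ \leq\ \Prob\left(\sup_kL_k>\lambda(x)+\frac{\kappa}{b}\log K\right).
\]
By Lemma~\ref{lem:growth}, the right-hand side tends to zero as $K\rightarrow\infty$.
\end{proof}

\section{Proof of strong consistency}\label{sec:strong}

Under~\eqref{ass:as}, the middle term of~\eqref{eq:path} vanishes for large $N$, and Lemma~\ref{lem:growth} is not needed.

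\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Fix a trajectory on which the thresholds converge and $\delta_N\rightarrow0$. If $\rho<x<1$, then for large $N$ we have $\hat\rho_k\leq x$ for all $k\geq N$. Since $\sum_k(y_0+bk)^{-1}=\infty$, inequality~\eqref{eq:path} gives $\limsup_nL_n\leq\lambda(x)+\delta_N$. Letting $N\rightarrow\infty$ and then $x\downarrow\rho$, we find $\limsup_nZ_n\leq\rho$. This bound is trivial when $\rho=1$.

Exchanging the colors completes the proof for $m_1\neq m_2$. For $m_1=m_2$ it yields
\[
\rho_2\leq\liminf_nZ_n\leq\limsup_nZ_n\leq\rho_1 .
\]
In that case, suppose that $\liminf_nZ_n<d<u<\limsup_nZ_n$. Then $[d,u]\subset(\rho_2,\rho_1)$, so for large $k$ the condition $Z_k\in[d,u]$ forces $g_k=0$. There are arbitrarily late times $s\leq n$ with $Z_{s-1}<d$, $Z_n>u$ and $Z_k\in[d,u]$ for $s\leq k<n$. For these, \eqref{eq:decomp} gives
\[
\lambda(u)-\lambda(d)\ <\ L_n-L_{s-1}\ =\ (L_s-L_{s-1})+(R_n-R_s)\ \leq\ \delta_{s-1}.
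\]
This contradicts $\delta_N\rightarrow0$, so $Z_n$ converges.
\end{proof}

\section{Proof of the limit distribution of the sampled balls}\label{sec:clt}

We use the following case of the stable martingale central limit theorem (see~\cite[Theorem 3.2 and Corollary 3.1]{HH} and~\cite[Chapter 6]{HL}). For each $n$, let $\xi_{n,1},\dots,\xi_{n,k_n}$ be martingale differences for the same filtration $\{\F_k\}$, with $k_n\uparrow\infty$. Suppose that $|\xi_{n,k}|\leq c_n$ for constants $c_n\rightarrow0$, and that $\sum_k\E[\xi_{n,k}^2|\F_{k-1}]\stackrel{p}{\rightarrow}V$ for a finite random variable $V$. Then, for every event $G$ and every real $\theta$,
\begin{equation}\label{eq:mclt}
\E\left[e^{i\theta\sum_k\xi_{n,k}}\ind_G\right]\ \rightarrow\ \E\left[e^{-\theta^2V/2}\ind_G\right].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Constants in $O(\cdot)$ may depend on the trajectory. On $H$ we have $W_{1,k}=W_{2,k}=1$ for all large $k$. Since $\E[D_k|\F_{k-1}]=m$, it follows that, a.s. on $H$,
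\begin{equation}\label{eq:onH}
Y_{1,n}=\sum_{k=1}^nX_kD_k+O(1),\qquad Y_n=\sum_{k=1}^nD_k+O(1),\qquad\frac{Y_n}{n}\rightarrow m.
\end{equation}

\medskip
\noindent\emph{Part (a).} By~\eqref{eq:onH}, $Z_n\in A_n$ eventually on $H$. By exchanging the colors, it remains to show that $Z_n\notin A_n$ eventually on $\{Z_\infty=\rho_1\}$.

On this event $W_{2,k}=1$, and so $g_k\leq0$, for all large $k$. Hence $L_p-L_n\leq R_p-R_n$ for large $n$ and all $p\geq n$. Letting $p\rightarrow\infty$ shows that $Z_\infty<1$ and
\begin{equation}\label{eq:edge}
\lambda(\rho_1)-\lambda(Z_n)\ \leq\ \sum_{k\geq n}(r_{1,k}-r_{2,k}).
\end{equation}
Also $Z_\infty>\rho_2\geq0$, so $Y_n/Y_{j,n}$ is bounded for $j=1,2$.

The series $\sum_kY_{j,k}^\alpha r_{j,k}$ converges a.s. Indeed, in the splitting~\eqref{eq:r}, its martingale part is bounded in $L_2$ by~\eqref{eq:sum} with $\beta=2-2\alpha$, and its other part is summable by~\eqref{eq:sum} with $\beta=2-\alpha$. Since $Y_{j,k}^{-\alpha}$ is positive and non-increasing, Abel's inequality gives
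\[
Y_{j,n}^\alpha\bigg|\sum_{k\geq n}r_{j,k}\bigg|\ \leq\ \sup_{p\geq n}\bigg|\sum_{k=n}^pY_{j,k}^\alpha r_{j,k}\bigg|\ \rightarrow\ 0.
\]
Together with~\eqref{eq:edge} and $\lambda'\geq4$, this yields $Y_n^\alpha(\rho_1-Z_n)^+\rightarrow0$. Thus $Z_n\notin A_n$ eventually.

\medskip
\noindent\emph{Part (b).} Define
\[
e_k:=1-\frac{D_k}{m},\qquad\zeta_k:=(X_k-Z_{k-1})e_k,\qquad\eta_k:=(X_k-Z_{k-1})\frac{D_k}{m}.
\]
Since $\E[D_k|\F_{k-1},X_k]=m$, all three are martingale differences, and they are bounded by $b/m$. Conditioning on $X_k$ gives, a.s.,
\begin{equation}\label{eq:var}
\begin{aligned}
\E[\zeta_k^2|\F_{k-1}]&\ \rightarrow\ Z_\infty(1-Z_\infty)\,\bar\Sigma/m^2,\\
\E[\eta_k^2|\F_{k-1}]&\ \rightarrow\ Z_\infty(1-Z_\infty)\,(1+\bar\Sigma/m^2).
\end{aligned}
\end{equation}
We claim that
\begin{align}
\frac{\ind_H}{\sqrt n}\bigg(N_{1n}-nZ_n-\sum_{k=1}^n\zeta_k\bigg)&\ \stackrel{p}{\rightarrow}\ 0,\label{eq:past}\\
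\ind_H\sqrt n\bigg(Z_\infty-Z_n-\sum_{k>n}\frac{\eta_k}{k}\bigg)&\ \stackrel{p}{\rightarrow}\ 0.\label{eq:future}
\end{align}

For~\eqref{eq:past}, the identity $Y_{1,n}=Z_nY_n$ and~\eqref{eq:onH} give $\sum_{k\leq n}(X_k-Z_n)D_k=O(1)$ on $H$. Hence, on $H$,
\[
N_{1n}-nZ_n=\sum_{k=1}^n(X_k-Z_n)e_k+O(1)=\sum_{k=1}^n\zeta_k+\sum_{k=1}^n(Z_{k-1}-Z_n)e_k+O(1).
\]
Fix $N<n$ and, for $k>N$, write $Z_{k-1}-Z_n=(Z_{k-1}-Z_N)+(Z_N-Z_n)$. By orthogonality of martingale differences and the Cauchy--Schwarz inequality,
\[
\E\bigg|\sum_{k=1}^n(Z_{k-1}-Z_n)e_k\bigg|\ \leq\ \frac bm\Big(N+2\sqrt n\,\sup_{k\geq N}\|Z_k-Z_N\|_2\Big).
\]
The supremum tends to zero as $N\rightarrow\infty$, because $Z_k$ is bounded and converges a.s. This proves~\eqref{eq:past}.

For~\eqref{eq:future}, note that $Z_k-Z_{k-1}=m\eta_k/Y_k$ on $H$ for large $k$. Replacing $Y_k$ by $Y_{k-1}$ changes the sum over $k>n$ by at most $b\sum_{k>n}(Y_{k-1}^{-1}-Y_k^{-1})\leq b/Y_n$. Thus, with $h_k:=mk/Y_{k-1}-1$, we have on $H$
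\[
Z_\infty-Z_n=\sum_{k>n}\frac{\eta_k}{k}+\sum_{k>n}\frac{h_k\eta_k}{k}+O(1/n).
\]
The variable $h_k$ is $\F_{k-1}$-measurable and tends to zero on $H$. So, for any $\epsilon>0$, the second sum coincides on $H$, for all large $n$, with $\sum_{k>n}h_k\ind_{\{|h_k|\leq\epsilon\}}\eta_k/k$. By orthogonality, the latter has $L_2$ norm at most $\epsilon b/(m\sqrt n)$. As $\epsilon$ is arbitrary, \eqref{eq:future} follows.

The terms with $k>n^2$ contribute at most $b/(m\sqrt n)$ in $L_2$ norm to~\eqref{eq:future}. Therefore $(T_n-S_n)\ind_H\stackrel{p}{\rightarrow}0$, where
\[
S_n:=\frac1{\sqrt n}\sum_{k=1}^n\zeta_k-\sqrt n\sum_{k=n+1}^{n^2}\frac{\eta_k}{k}.
\]
This is a sum of martingale differences bounded by $b/(m\sqrt n)$. By~\eqref{eq:var} and $n\sum_{n<k\leq n^2}k^{-2}\rightarrow1$, the sum of their conditional variances tends a.s. to $\Sigma$. Applying~\eqref{eq:mclt} to the event $H\cap G$, we obtain
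\[
\E\left[e^{i\theta T_n}\ind_{H\cap G}\right]\ \rightarrow\ \E\left[e^{-\theta^2\Sigma/2}\ind_{H\cap G}\right].
\]
Since $\Sigma>0$ on $H$, the continuity theorem and part (a) give (b).

\medskip
\noindent\emph{Part (c).} For the RRU with equal means, $g_k\equiv0$. By Lemma~\ref{lem:log}, $L_n=R_n$ has a finite limit, so $0<Z_\infty<1$ a.s. This says that $\Prob(H)=1$, and (a) and (b) then give stable convergence on the whole space.
\end{proof}

\end{document}
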